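# Prescribing the invariant manifolds of a periodic orbit in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti and Shinohara showed that a small perturbation can prescribe the strong stable curve of a "flexible" periodic orbit of stable index two. They asked for a version in higher index and for flags of strong stable manifolds. We prove such a version in every dimension, under a weaker hypothesis. In fact, any dynamics that a local ε-perturbation can create can be moved by any isotopy of the orbit space, with the same ε. For long periods, domination is the only obstruction. We also characterise the $C^1$-generic homoclinic classes in which the result applies.

## 1. Known and new results

### 1.1 Previous work

Bonatti and Shinohara [BS1] call an orbit of stable index 2 *ε-flexible* if its stable cocycle lies on a path of diameter less than ε of the following kind. The return map is a contracting homothety at one end, has eigenvalues $\lambda\in(0,1)$ and $1$ at the other, and has distinct eigenvalues in $(0,1)$ in between.

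Their Theorem 1 says that an ε-perturbation can then create the eigenvalue 1, keep the basin, and move the strong stable curve to any isotopic position in the orbit space. Their Theorem 2 finds flexible orbits in generic classes that contain an index-2 point with non-real stable eigenvalues and an index-1 point. Their §1.4 leaves higher indices and flags open.

The sequels [BS2, BS3, BS4] use the technique to eject periodic orbits and horseshoes and to build aperiodic classes, always with a two-dimensional centre-stable direction. In arbitrary dimension, Bochi and Bonatti [BB] control the Lyapunov spectrum. Gourmelon [G] changes the derivative while *preserving* semi-local invariant manifolds. I know of no result that *prescribes* these manifolds in stable index $d\ge3$. This account and the references are from memory.

Two ideas below come from [BS1]: realising a path of cocycles slowly in the radial direction, and perturbing in a homothetic region. The second goes back to [BD, BCVW].

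### 1.2 The linear statement

All diffeomorphisms are $C^1$. Let $X=\bigsqcup_{i\in\mathbb Z/n}X_i$ be a union of Euclidean spaces of dimension $d\ge2$. Write $0$ for the zero section and $X^*=X\setminus0$. A *ball* is a set $\{|x|\le r\}$.

A *cocycle* $A$ consists of linear isomorphisms $X_i\to X_{i+1}$, and $\|A\|$ is the largest of their norms. Its exponents $\chi_1\le\dots\le\chi_d$ are the numbers $\frac1n\log|\lambda|$, where $\lambda$ runs over the eigenvalues of $A^n|X_0$. An index $j<d$ is a *gap* if $\chi_j<\min(0,\chi_{j+1})$. In that case $E^j(A)$ denotes the $j$-dimensional strong stable bundle.

The cocycle is *contracting* if $\chi_d<0$. Its orbit space $T_A=X^*/A$ is then a closed connected manifold, with projection $\pi_A$. We write $\pi_AE$ for $\pi_A(E\setminus0)$, and $\mathrm{Diff}_0(T_A)$ for the group of diffeomorphisms isotopic to the identity.

**Definition.** An *ε-path* is a path $(A_t)_{t\in[0,1]}$ of contracting cocycles with $A_0=A$ and $\|A_t-A\|<\varepsilon$. The cocycle $A$ is *ε-pliable* if some ε-path ends at a cocycle with $\chi_1=\chi_d$.

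By approximation, we take all paths to be smooth.

An *ε-model* is a diffeomorphism $K$ of $X$ such that $K(X_i)=X_{i+1}$, $K(0)=0$, $K=A$ outside a compact set, and $\sup\|DK-A\|<\varepsilon$. No other assumption is made on its dynamics.

If $K(S)=S$, each $A$-orbit has either all or none of its sufficiently large points in $S$. The orbits of the first kind form the *trace* $\operatorname{tr}S\subset T_A$.

**Theorem 1.** *Let $A$ be ε-pliable. For every ε-model $K$, every $\psi\in\mathrm{Diff}_0(T_A)$ and every $\rho>0$, there is a fibre-preserving diffeomorphism $h$ of $X$ such that:*

- *$G=hKh^{-1}$ is an ε-model, equal to $A$ outside the ball of radius $\rho$;*
- *$h$ is a homothety near $0$;*
- *$\pi_Ah=\psi\pi_A$ outside a compact set.*

*In particular, $DG(0)=DK(0)$, and $\operatorname{tr}h(S)=\psi(\operatorname{tr}S)$ for all $K$-invariant sets $S$ simultaneously.*

### 1.3 The main theorem

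Let $O$ be a hyperbolic periodic orbit of stable index $d\ge2$ for a diffeomorphism $f$ of a Riemannian manifold $M$. Put
$$X=E^s|O,\qquad A=Df|X,\qquad T_f=(W^s(O)\setminus O)/f.$$
Fix a neighbourhood $D$ of $O$ in $W^s(O)$, made of compact discs, with $f(D)\subset\operatorname{int}D$. The projection $\pi_f$ maps $D\setminus f(D)$ bijectively onto $T_f$. For $S\subset D$ put $\operatorname{tr}S=\pi_f(S\setminus f(D))$.

An *ε-perturbation in $V$* is a diffeomorphism $g$ equal to $f$ on $O$ and outside $V$, with $g(D)=f(D)$ and $\sup\|Dg-Df\|<\varepsilon$ in exponential charts along $O$. As in [BS1], the $C^0$ distance tends to zero as $V$ shrinks to $O$. We write $W^j(g)$ for the $j$-dimensional strong stable manifold of $O$ under $g|D$. If $O$ is not a sink, we assume $\varepsilon\le1/\|A^{-1}\|$.

**Theorem 2.** *Suppose $A$ is ε-pliable. Let $(A_t)$ be any ε-path, let $B=A_1$, and let $c\ge1$ satisfy $\|cB-A\|<\varepsilon$. There is a diffeomorphism $\beta:T_B\to T_f$ with the following property. For every $\Psi$ isotopic to $\beta$ and every small neighbourhood $V$ of $O$, some ε-perturbation $g$ in $V$ satisfies:*

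*(a) $Dg|X=cB$, and the cocycle induced on $T_OM/X$ is unchanged.*

*(b) For all gaps $j$ of $cB$ simultaneously, $\operatorname{tr}W^j(g)=\Psi(\pi_BE^j(B))$. Moreover, $W^j(g)$ meets the maximal invariant set of $g|D$ only in $O$.*

*(c) If $\chi_d(cB)\le0$, then $O$ is Lyapunov stable for $g|D$ and attracts all of $D$.*

*The map $\beta$ can be chosen so that:*

*(d) $\beta(\pi_BE^j(B))=\operatorname{tr}W^j(f)$ whenever $j$ is a gap of every $A_t$.*

*(e) Suppose $d=2$, both $A$ and $B$ have distinct positive eigenvalues, and the translation number of the return map on rays changes by $2\pi k$ along the path. Then both curves of $\beta(\pi_BE^1(B))$ have homology class $[\text{meridian}]-k[\text{parallel}]$.*

Here, as in [BS1], the meridians are the components of $\operatorname{tr}W^1(f)$, and a parallel is the projection of a circle around a point of $O$.

**Comparison with [BS1].** One half of a flexible path shows that $A$ is pliable. If $(A_t)$ is the other half, apply Theorem 2 to $(1-\eta t)A_t$ with $c=(1-\eta)^{-1}$ and $\eta$ small. This recovers [BS1, Theorem 1] with the same ε.

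Theorem 2 adds every dimension, whole flags, and index drops of any size. It needs neither a homothety nor real eigenvalues along the paths, and it needs no weak eigenvalue when $c=1$.

Part (e) also lifts the restriction to a single isotopy class on surfaces. For example, let $\varepsilon\le1$ and $1-\varepsilon/4<a<b<1$. Let $A$ consist of $\operatorname{diag}(a,b)$ followed by $n-1\ge1$ identity matrices. This cocycle is ε-flexible. Replace each identity by the rotation of angle $2\pi kt/(n-1)$, and take $c=1/b$. The return maps have norm $b<1$, and
$$\|cB-A\|\le\frac{\varepsilon}{3}+\frac{2\pi|k|}{n-1}.$$
So the conclusion of [BS1, Theorem 1] holds in every class with $|k|\le\varepsilon(n-1)/(4\pi)$, whereas that theorem gives only $k=0$.

### 1.4 Optimality and abundance

A nontrivial invariant splitting $E\oplus F$ is *ℓ-dominated* if $|A^\ell u|\le\frac12|A^\ell v|$ for all unit vectors $u\in E$ and $v\in F$ in a common fibre. Its *index* is $\dim E$. Call $A$ *ε-free* if it satisfies the conclusion of Theorem 1.

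**Theorem 3.** *Consider contracting cocycles of dimension $d$ with $\|A^{\pm1}\|\le L$.*

*(i) For every ε there is ℓ such that each cocycle of period at least ℓ either has an ℓ-dominated splitting or is ε-pliable, hence ε-free.*

*(ii) For every ℓ there is ε such that no cocycle with an ℓ-dominated splitting is ε-free.*

*(iii) Suppose $d=2$, $\det(A^n|X_0)>0$, and every fibrewise linear map within ε of $A$ is invertible and contracting. Then $A$ is ε-free if and only if it is ε-pliable.*

**Theorem 4.** *Let $M$ be closed and let $f$ be $C^1$-generic. Let $p$ be a periodic point of stable index $d\ge2$ whose chain recurrence class $H$ is not a single orbit. The following are equivalent:*

1. *$H$ has no dominated splitting of index less than $d$.*
2. *For every $\varepsilon>0$, some periodic orbit homoclinically related to $p$ is ε-dense in $H$ and has an ε-pliable stable cocycle.*

*Suppose these hold and $H$ contains a periodic point of stable index $k<d$. Then the orbit in 2 can be chosen to admit an ε-path and a number $c$ as in Theorem 2, such that $cB$ has $k$ negative exponents and $d-k$ zero exponents.*

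In the last case, increasing $c$ slightly produces a saddle of stable index $k$. By Theorem 2, the trace of its stable manifold can be chosen freely in an isotopy class.

## 2. Proof of Theorem 1

Fix $A$ and ε. For a contracting $B$ with $\|B-A\|<\varepsilon$, define $\mathcal M(B)$ like the set of ε-models, except that $K=B$ outside a compact set. The derivative condition remains $\sup\|DK-A\|<\varepsilon$. Traces for such maps lie in $T_B$.

Let $K\in\mathcal M(B)$, $K'\in\mathcal M(B')$, and let $\varphi:T_B\to T_{B'}$ be a diffeomorphism. Write
$$K\xrightarrow{\ \varphi\ }K'$$
if $K'=hKh^{-1}$ for a fibre-preserving diffeomorphism $h$ that is a homothety near $0$ and satisfies $\pi_{B'}h=\varphi\pi_B$ outside a compact set. Arrows compose, and they transform traces by $\varphi$.

We will use the following observation.

**(★)** Suppose $K=B$ outside a ball $N$ and $h=\mathrm{id}$ on $N\cup B(N)$. Then $K(N)=B(N)$, so $hKh^{-1}$ equals $K$ on $N$ and equals $hBh^{-1}$ outside $N$.

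### 2.1 Following a path

Let $(B_t)$ be a smooth path of contracting cocycles. Call a smooth function $\theta:[0,\infty)\to[0,1]$ *δ-slow* if it is constant near $0$ and near $\infty$, and $|r\theta'(r)|\le\delta$. Since $\int dr/r$ diverges, slow functions exist with any given end values. Slowness is preserved when $\theta$ is replaced by $\theta(\cdot/R)$, or by $s\theta$ with $s\in[0,1]$. Put
$$F_\theta(x)=B_{\theta(|x|)}x.$$

**Lemma 5** (compare [BS1, §4]). *There are $L,k$ such that, for small δ and every δ-slow θ, the map $F_\theta$ is a diffeomorphism and*
$$\|DF_\theta(x)-B_{\theta(|x|)}\|\le L\delta,\qquad |F_\theta^k(x)|\le|x|/2.$$

*Proof.* Let $L$ bound $\|B_t^{\pm1}\|$ and $\|\partial_tB_t\|$. Differentiation gives the first inequality. So for small δ, $F_\theta$ is a local diffeomorphism. It is proper because $|F_\theta x|\ge|x|/L$. On each fibre it is therefore a covering of $\mathbb R^d$, hence a diffeomorphism.

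By compactness, choose $k$ with $\|B_t^k\|\le1/4$ for all $t$. During $k$ iterates, $\log|x|$ changes by at most $k\log L$, so $\theta(|x|)$ changes by at most $\delta k\log L$. Hence $|F_\theta^kx-B_{\theta(|x|)}^kx|\le|x|/4$ for small δ. ∎

From now on, "slow" means δ-slow with δ as small as the path requires. Put $B^-=B_{\theta(0)}$ and $B^+=B_{\theta(\infty)}$.

**Lemma 6.** *For slow θ there is a fibre-preserving diffeomorphism $b_\theta$ of $X^*$ with $b_\theta B^-=B^+b_\theta$. It induces a diffeomorphism $\beta_\theta:T_{B^-}\to T_{B^+}$, and the following hold.*

*(i) The family $b_{s\theta}$, $s\in[0,1]$, is $C^1$-continuous on compact sets and starts at the identity.*

*(ii) The map $b_\theta$ preserves every subbundle that is invariant under all $B_t$.*

*(iii) If $\|B_t-A\|<\varepsilon$ for all $t$, there is a ball $N_\theta$ with this property. Every $K\in\mathcal M(B^-)$ equal to $B^-$ outside $N_\theta$ admits an arrow $K\xrightarrow{\beta_\theta}K'\in\mathcal M(B^+)$, with $K'=F_\theta$ outside $N_\theta$. Any smaller ball also works, and $RN_\theta$ works for $\theta(\cdot/R)$.*

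*Proof.* Write $F=F_\theta$ and define
$$h=\lim_{m\to\infty}F^{-m}(B^-)^m\ \text{ on }X,\qquad h'=\lim_{m\to\infty}(B^+)^mF^{-m}\ \text{ on }X^*.$$
For each of $F,B^-,B^+$, forward orbits tend to $0$ and nonzero backward orbits tend to infinity, at uniform exponential rates. Also $F=B^-$ near $0$ and $F=B^+$ near infinity. So both sequences, and the sequences of their inverses, are eventually constant on compact sets.

Thus $h$ and $h'$ are diffeomorphisms, with $hB^-=Fh$ and $h'F=B^+h'$. Moreover, $h=\mathrm{id}$ near $0$ and $h'=\mathrm{id}$ near infinity. Set $b_\theta=h'h$.

For the family $s\theta$, the sequences become constant on a given compact set at a time independent of $s$. This proves (i). Part (ii) follows from the formulas.

For (iii), Lemma 5 gives $F\in\mathcal M(B^+)$. Choose $N_\theta$ with $h=\mathrm{id}$ on $N_\theta\cup B^-(N_\theta)$ and apply (★). Rescaling θ conjugates $F$ and $h$ by a homothety, which gives the last assertion. ∎

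### 2.2 Cocycles with equal exponents

**Lemma 7.** *A contracting cocycle with $\chi_1=\chi_d$ is a limit of cocycles $C$ such that $C^q=\lambda\,\mathrm{id}_X$ for some multiple $q$ of $n$ and some $\lambda\in(0,1)$.*

*Proof.* Any small change of the return map is obtained by changing one matrix of the cocycle. After rescaling, it therefore suffices to approximate a real matrix whose eigenvalues all have modulus 1 by matrices of finite order.

Put the matrix in real block triangular form, grouping equal real eigenvalues in pairs. The diagonal blocks are elements of $SL(2,\mathbb R)$ with trace in $[-2,2]$, together with at most one block $(1)$ and at most one block $(-1)$. Each $2\times2$ block is a limit of elliptic matrices. So we can perturb these blocks to have pairwise distinct non-real roots of unity as eigenvalues. The resulting matrix has simple spectrum consisting of roots of unity, so it has finite order. ∎

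**Lemma 8.** *Let $C$ be as in Lemma 7, with $\|C-A\|<\varepsilon$. For every $K\in\mathcal M(C)$ and every $\varphi\in\mathrm{Diff}_0(T_C)$ there is an arrow $K\xrightarrow{\varphi}K'\in\mathcal M(C)$.*

*Proof.* Subdividing an isotopy writes $\varphi$ as a product of maps arbitrarily close to the identity. Since arrows compose, it suffices to treat all $\varphi$ in a neighbourhood of the identity that does not depend on $K$.

Let $\eta>0$. If $\varphi$ is close enough to the identity, it has a lift $\Phi:X^*\to X^*$ that commutes with $C$ and satisfies
$$|\Phi(x)-x|\le\eta|x|,\qquad\|D\Phi(x)-I\|\le\eta$$
on $\{\lambda\le|x|\le1\}$. Since $\Phi$ commutes with $C^q=\lambda\,\mathrm{id}$, these bounds hold on all of $X^*$.

Take a smooth $\zeta:[0,\infty)\to[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, with $|\zeta'|\le2$. Put
$$h(x)=x+\zeta(|x|/R)\,(\Phi(x)-x).$$
For every $R$ we have $\|Dh-I\|\le5\eta$. For small η, depending only on $C$, $A$ and ε, the map $h$ is therefore a diffeomorphism, and
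$$\|D(hCh^{-1})-C\|\le\frac{10\eta\|C\|}{1-5\eta}<\varepsilon-\|C-A\|.$$
Near infinity $h=\Phi$, so there $hCh^{-1}=C$ and $\pi_Ch=\varphi\pi_C$. Take $R$ large enough for (★) to apply to $K$, and set $K'=hKh^{-1}$. ∎

### 2.3 Conclusion

By pliability and Lemma 7, there is an ε-path $(A_t)$ from $A$ to a cocycle $C$ with $C^q=\lambda\,\mathrm{id}$. Choose two slow functions for this path:

- $\theta_1$ goes from $0$ to $1$, and is rescaled so that $K=A$ outside $N_{\theta_1}$.
- $\theta_2$ goes from $1$ to $0$ and vanishes on $[\rho,\infty)$. We take $N_{\theta_2}$ of radius less than $\rho$.

They give maps $\beta_{\theta_1}:T_A\to T_C$ and $\beta_{\theta_2}:T_C\to T_A$. By Lemma 6(i), the maps $\beta_{s\theta_2}\beta_{s\theta_1}$ form an isotopy of $T_A$ from the identity to $\beta_{\theta_2}\beta_{\theta_1}$. Define
$$\varphi=\beta_{\theta_2}^{-1}\,\psi\,\beta_{\theta_1}^{-1}.$$
This map is conjugate by $\beta_{\theta_2}$ to $\psi(\beta_{\theta_2}\beta_{\theta_1})^{-1}$, so it lies in $\mathrm{Diff}_0(T_C)$. Lemmas 6 and 8 give
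$$K\xrightarrow{\beta_{\theta_1}}K_1\xrightarrow{\ \varphi\ }K_2\in\mathcal M(C).$$

Let $K_3(x)=\lambda^mK_2(\lambda^{-m}x)$. This rescaling keeps the derivative bound. Multiplication by $\lambda^m$ is a power of $C$, so it acts trivially on $T_C$, and $K_2\xrightarrow{\mathrm{id}}K_3$.

For large $m$, $K_3=C$ outside $N_{\theta_2}$. Lemma 6 then gives $K_3\xrightarrow{\beta_{\theta_2}}G\in\mathcal M(A)$, with $G=A$ outside the ball of radius $\rho$. The composite arrow is $\beta_{\theta_2}\varphi\beta_{\theta_1}=\psi$. ∎

## 3. Proof of Theorem 2

### 3.1 From models to diffeomorphisms

**Proposition 9.** *There is a diffeomorphism $\kappa:T_A\to T_f$ with $\kappa(\pi_AE^j(A))=\operatorname{tr}W^j(f)$ for all gaps $j$ of $A$, and with the following property.*

*Suppose $A$ is ε-pliable, $K$ is an ε-model, $\Theta$ is isotopic to $\kappa$, and $V$ is a neighbourhood of $O$. Then there are an ε-perturbation $g$ in $V$ and a $C^1$ embedding $e:(D,O)\to(X,0)$ such that*
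$$eg=Ke,\qquad Dg|X=DK(0),\qquad\operatorname{tr}e^{-1}(S)=\Theta(\operatorname{tr}S)$$
*for every $K$-invariant set $S$. The cocycle on $T_OM/X$ is unchanged.*

*Proof.* **Linearisation.** Choose $C^1$ charts along $O$, modelled on the tangent spaces and tangent to the identity, in which $D$ is locally $X$ and each $W^j(f)$ is locally $E^j(A)$. Such charts are obtained by straightening these nested graphs in turn, starting with the largest.

Let $\hat A=Df|T_OM$, and let $\xi=1-\zeta$ with ζ as in Lemma 8. Put
$$f_r(z)=f(z)+\xi(|z|/r)\,(\hat Az-f(z)).$$
Then $f_r\to f$ in $C^1$ as $r\to0$. Fix a small $r_0$ and let $r\le r_0$.

The map $f^{-1}f_r$ is a $C^1$-small, compactly supported perturbation of the identity in the charts. It maps $X$ and each $E^j(A)$ into, hence onto, itself. Thus $f_r(D)=f(D)$, and a point of $D$ lies in $W^j(f)$ exactly when its $f_r$-image does. In an adapted norm, all the maps $f_r|D$ uniformly contract a fixed neighbourhood of $O$, outside which they equal $f$. So
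$$e_r=\lim_{m\to\infty}A^{-m}f_r^m:D\to X$$
is the limit of an eventually constant sequence. It is an embedding, it equals the identity near $O$, and $e_rf_r=Ae_r$. Also $e_r^{-1}(E^j(A))=W^j(f)$.

Since $f_r=f$ near the closure of $D\setminus f(D)$, the formula $\kappa_r(\pi_Ae_rx)=\pi_fx$ on this fundamental domain defines a diffeomorphism $\kappa_r:T_A\to T_f$. It depends continuously on $r\in(0,r_0]$. Put $\kappa=\kappa_{r_0}$.

**Insertion.** Choose $\varepsilon'<\varepsilon$ such that $A$ is $\varepsilon'$-pliable and $K$ is an $\varepsilon'$-model. Take $r$ small, and then $\rho$ much smaller than $r$. Apply Theorem 1 with $\varepsilon'$ and $\psi=\kappa_r^{-1}\Theta$, obtaining $G=hKh^{-1}$. The map $u=G-A$ satisfies $\|Du\|<\varepsilon'$ and $|u|\le\varepsilon'\rho$.

In coordinates $(x,y)\in X\oplus X^\perp$, put
$$g(x,y)=f_r(x,y)+\xi(4|y|/r)\,(u(x),0).$$
On the support of the added term, $f_r=\hat A$, and
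$$f_r^{-1}g(x,y)=\bigl(x+\xi(4|y|/r)A^{-1}u(x),\ y\bigr).$$
If $O$ is a sink, this is the diffeomorphism $A^{-1}G$. Otherwise it is a diffeomorphism because $\sup\|A^{-1}Du\|<1$. So $g$ is a diffeomorphism with $g(D)=f(D)$ and with the stated derivative along $O$.

We have $\|Dg-Df_r\|\le\varepsilon'+O(\rho/r)$. Replacing $f_r$ by $f$, and our charts by exponential charts, adds errors that tend to $0$ with $r$. So $g$ is an ε-perturbation in $V$.

**Traces.** For small $\rho$, $e_r$ is the identity on the $\rho$-ball and on its $A$-image. As in (★), $e_rg=Ge_r$ on $D$. Set $e=h^{-1}e_r$, so that $eg=Ke$.

If $x\in D\setminus f(D)$, the backward $A$-orbit of $e_rx$ avoids $e_r(f(D))$. That set contains the $\rho$-ball and its image, so this orbit is also the backward $G$-orbit. Hence
$$e(x)\in S\iff\pi_Ae_rx\in\operatorname{tr}h(S)=\psi(\operatorname{tr}S)\iff\pi_fx\in\Theta(\operatorname{tr}S).\qquad∎$$

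### 3.2 Changing the index

**Lemma 10.** *Let $B$ and $c$ be as in Theorem 2. There is $K_0\in\mathcal M(B)$ with $DK_0(0)=cB$ such that:*

- *for every gap $j$ of $cB$, $W^j(K_0)=E^j(B)$, and nonzero points of this set have unbounded backward orbits;*
- *if $\chi_d(cB)\le0$, then $0$ is Lyapunov stable and attracts all of $X$.*

*Proof.* If $c=1$, take $K_0=B$. Otherwise let $\alpha=1/(2d)$. Choose a continuous nonincreasing $\gamma:[0,\infty)\to[1,c]$, smooth on $(0,\infty)$, with
$$\gamma(r)=c-r^\alpha\text{ near }0,\qquad\gamma=1\text{ near }\infty,\qquad|r\gamma'(r)|\le\delta.$$
Put $K_0(x)=\gamma(|x|)Bx$. Since $r\gamma'(r)\to0$ as $r\to0$, this map is $C^1$ and $DK_0(0)=cB$. Its derivative stays within $\delta\|B\|$ of the segment $[B,cB]$, which lies in the open ε-ball around $A$. For small δ, $K_0$ is thus a proper local diffeomorphism, hence a diffeomorphism, and it lies in $\mathcal M(B)$.

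We have $K_0(E^j(B))=E^j(B)$, and $|K_0^mx|\le|(cB)^mx|$ for $m\ge0$. So $E^j(B)$ is contained in $W^j(K_0)$ and is uniformly exponentially contracted. These two invariant manifolds have the same dimension, so they agree near $0$ and hence everywhere. This proves the first assertion.

Now suppose $\chi_d(cB)\le0$. Then $\|(cB)^m\|\le Lm^d$ for some $L$ and all $m\ge1$. Fix a small $r$, and let $(x_m)$ be an orbit. It must enter the $r$-ball, since otherwise
$$|x_m|\le Lm^d(1-r^\alpha/c)^m|x_0|\longrightarrow0.$$
If a later point $x_m$ lies outside that ball, and the last visit was $l$ steps earlier, then
$$|x_m|\le rL\,l^d(1-r^\alpha/c)^{l-1}\le L'r^{1-\alpha d}=L'r^{1/2},$$
where $L'$ does not depend on $r$ or $l$. Letting $r\to0$ gives both stability and attraction. ∎

### 3.3 Conclusion

Take a slow θ for $(A_t)$ going from $1$ to $0$, rescaled so that Lemma 6(iii) applies to $K_0$. Write $\beta_s=\beta_{s\theta}:T_{A_s}\to T_A$. We obtain
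$$K_0\xrightarrow{\beta_1}K\in\mathcal M(A),\qquad\operatorname{tr}W^j(K)=\beta_1(\pi_BE^j(B)).$$
If $\Psi$ is isotopic to $\kappa\beta_1$, apply Proposition 9 with $\Theta=\Psi\beta_1^{-1}$. Together with Lemma 10, this gives (a), (b) and (c) for any $\beta$ isotopic to $\kappa\beta_1$.

**Proof of (d).** Let $J$ be the set of indices that are gaps of every $A_s$. The flag $(E^j(A_s))_{j\in J}$ depends smoothly on $s$. Choose a smooth path of fibre-preserving linear isomorphisms $L_s$ with $L_0=I$ and $L_sE^j(A)=E^j(A_s)$ for $j\in J$.

The contracting cocycles $A'_s=L_s^{-1}A_sL_s$ all preserve the flag $(E^j(A))_{j\in J}$. Apply Lemma 6(i) and (ii) to this path, with a slow function going from $0$ to $1$. We get a continuous family of conjugacies $b'_s$ from $A$ to $A'_s$, which preserves the flag and starts at the identity.

The maps $b_{s\theta}L_sb'_s$ commute with $A$, so they induce an isotopy $\omega_s$ of $T_A$. It satisfies $\omega_0=\mathrm{id}$ and
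$$\omega_1(\pi_AE^j(A))=\beta_1(\pi_BE^j(B))\qquad(j\in J).$$
Take $\beta=\kappa\,\omega_1^{-1}\beta_1$.

**Proof of (e).** Work on the universal cover of $X_0\setminus\{0\}$, with positive deck generator $Z$. Let $P_s$ be continuous lifts of the return maps $A_s^n$, chosen so that $P_0$ preserves each lifted eigenray. Then $\pi_1(T_A)=\langle P_0,Z\rangle$, where $P_0$ represents the meridian and $Z$ the parallel.

Lift $b_{s\theta}$ continuously to $\tilde b_s$, with $\tilde b_0=\mathrm{id}$. By continuity, $\tilde b_sP_s=P_0\tilde b_s$ and $\tilde b_sZ=Z\tilde b_s$. By hypothesis, $Z^{-k}P_1$ preserves each lifted eigenray of $B$. Their images under $\tilde b_1$ are therefore preserved by $Z^{-k}P_0$, and they project to closed curves in that class. Finally, $\omega_1$ is isotopic to the identity, and $\kappa$ respects the meridian and parallel classes by construction. ∎

## 4. Proof of Theorem 3

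We use the following case of the theorem of Bochi and Bonatti on raising the Lyapunov graph along a monotone path [BB, §4].

> **(BB)** Given the dimension, $L$ and ε, there is ℓ with this property. Let $A$ be a cocycle of period at least ℓ, with $\|A^{\pm1}\|\le L$ and with no ℓ-dominated splitting of any index $j$ such that $a\le j<b$. Then there is a path from $A$, within ε of $A$, along which $\chi_a,\dots,\chi_b$ stay in $[\chi_a(A),\chi_b(A)]$ and end equal to their initial mean. The other exponents stay constant.

**(i)** Apply (BB) with $a=1$ and $b=d$. The path stays contracting, so $A$ is ε-pliable. Theorem 1 shows that it is ε-free.

For (ii) and (iii) we use one obstruction. Suppose $A$ is ε-free and $E\oplus F$ is a nontrivial invariant splitting. Since $T_A$ is connected, some $\psi\in\mathrm{Diff}_0(T_A)$ sends a point of $\pi_AE$ into $\pi_AF$. Apply freeness with $K=A$. Then some large $x\in E\cap X_0$ has $h(x)\in F$. Since $h$ is a homothety near $0$, we have $G^mh(x)=h(A^mx)\in E$ for large $m$. Thus:

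**(†)** Some ε-model has an orbit that starts in $(F\cap X_0)\setminus0$ and eventually stays in $E$.

Note also that every ε-model satisfies $G(x)=\bigl(\int_0^1DG(tx)\,dt\bigr)x$, where the matrix in brackets is within ε of $A$.

**(ii)** Let $E\oplus F$ be ℓ-dominated. For unit vectors $u\in E$ and $v\in F$ we have $|A^\ell(u-v)|\ge L^{-\ell}/2$, hence $|u-v|\ge L^{-2\ell}/2$. So the projections onto $E$ and $F$ are bounded in terms of $L$ and ℓ.

Let $\mathcal C=\{x:|x_E|\le|x_F|\}$. For $x\in\mathcal C$, the $F$-component of $A^\ell x$ has norm at least $L^{-\ell}|x|/2$, and it is at least twice as long as the $E$-component. Every ε-model satisfies
$$|G^\ell x-A^\ell x|\le\bigl((L+\varepsilon)^\ell-L^\ell\bigr)|x|.$$
Hence $G^\ell\mathcal C\subset\mathcal C$ once ε is small in terms of $L$ and ℓ. This contradicts (†).

**(iii)** One direction is Theorem 1. Suppose $A$ is not ε-pliable, and let $U$ be the open ε-ball around $A$. It is a product of convex sets and consists of contracting cocycles, so no $B\in U$ has equal exponents. Thus $B^n|X_0$ has a strong eigenline $s(B)$ and a weak eigenline $w(B)$, both continuous in $B$. Its determinant is positive, because $U$ is connected.

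*Claim: $s(B)\ne w(B')$ for all $B,B'\in U$.*

Lift the action of each matrix on rays to the real line, continuously on $U$. The translation number τ of the return map is continuous and lies in $\pi\mathbb Z$, so it is constant on $U$. Suppose the line of angle $\vartheta_0$ equals both $s(B)$ and $w(B')$. Put $\vartheta_n=\vartheta_0+\tau$.

Call $(\vartheta_1,\dots,\vartheta_{n-1})$ a *chain* if some cocycle in $U$ sends $\vartheta_i$ to $\vartheta_{i+1}$ for $0\le i<n$. Both $B$ and $B'$ realise chains. Composing with small rotations shows that nearby sequences are realised by nearby cocycles. In particular, the set of chains is open.

It is also connected. Given an initial segment $\vartheta_1,\dots,\vartheta_{i-1}$ of a chain, the possible values of $\vartheta_i$ form the intersection of two sets: the values reachable from $\vartheta_{i-1}$, and the values from which $\vartheta_n$ is reachable. Each is a continuous image of a convex set, hence an interval. So the successive coordinate projections are open maps with connected fibres, and connectedness follows by induction.

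The cocycles realising a given chain form a convex set. On this set, the eigenline $\vartheta_0$ is either always strong or always weak. This type is locally constant as a function of the chain, hence constant. But it differs for $B$ and $B'$, a contradiction. The claim follows.

Now $W=w(U)$ is connected, contains $w(B)$ and avoids $s(B)$, for every $B\in U$. In a projective coordinate with $w(B)=0$ and $s(B)=\infty$, the return map is multiplication by a number in $(0,1)$. Hence $B^nW\subset W$.

For an ε-model $G$ and $x\in X_0$, we have $G^nx=B^nx$ for some $B\in U$ depending on $x$. So a nonzero $G^n$-orbit starting on $w(A)$ keeps its direction in $W$ and never reaches $s(A)$. By (†), $A$ is not ε-free. ∎

## 5. Proof of Theorem 4

A dominated splitting on $H$ of index less than $d$ induces a uniformly dominated splitting of the stable cocycles of all orbits related to $p$. So 2 implies 1, by Theorems 1 and 3(ii). We now assume 1.

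### 5.1 Tools

Write $\chi(q)$ for the increasing vector of all $\dim M$ exponents of a periodic orbit $q$. Let Σ be the closure of the set of these vectors over the periodic orbits in $H$. We use the following published results.

- **(F1)** [BC; see also ABCDW] Generically, periodic orbits are hyperbolic, and their chain recurrence classes equal their homoclinic classes. Periodic orbits of equal index in one class are homoclinically related.
- **(F2)** [ABCDW] Generically, Σ is convex for every homoclinic class.
- **(F3)** [F, G] A small change of the derivative along a periodic orbit is realised by a $C^1$-small perturbation, supported near the orbit and preserving it. The size is independent of the period. If the change is made along a short path of hyperbolic cocycles, a given homoclinic relation with another periodic orbit can be preserved.

We also use the standard fact that ℓ-dominated splittings of a fixed index pass to $C^1$ limits of maps and Hausdorff limits of invariant sets.

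Consider the countably many finite conjunctions of the following conditions on a hyperbolic periodic orbit:

- its exponent vector lies in a given open rational box;
- it meets a given member of a countable basis of $M$;
- its period is at least a given ℓ;
- its stable cocycle has no ℓ-dominated splitting, for a given ℓ.

Each condition persists under small perturbations. This gives one more generic property.

- **(F4)** If maps arbitrarily close to $f$ have an orbit that is related to the continuation of $q$ and satisfies one such conjunction, then so does $f$.

Indeed, countably many local continuations cover all hyperbolic periodic orbits of all diffeomorphisms. For each continuation and each conjunction, the maps having such an orbit form an open set. We discard the boundaries of these sets, which are nowhere dense.

### 5.2 Dense orbits with nearly prescribed exponents

**Lemma 11.** *Let $q$ be a periodic orbit in a nontrivial hyperbolic basic set Γ. There are periodic orbits $O_m\subset\Gamma$ converging to Γ, and maps $g_m\to f$ equal to $f$ on $O_m$, such that $\chi(O_m,g_m)\to\chi(q)$.*

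*Proof.* We start with a linear fact, of a kind also used in [BB]. For each $\eta>0$ there is $a(\eta)>0$ such that every invertible matrix $P$ admits a matrix $R$ with $\|R-I\|<\eta$ and
$$|\operatorname{trace}\Lambda^j(RP)|\ge a(\eta)\|\Lambda^jP\|\quad\text{for all }j.\tag{1}$$
To see this, let $P_j$ be any endomorphism of norm one of the $j$-th exterior power. The polynomial $R\mapsto\operatorname{trace}(\Lambda^jR\cdot P_j)$ is nonzero, because the matrices $\Lambda^jR$ include all matrix units. Finitely many nonzero polynomials are simultaneously nonzero somewhere in the η-ball around $I$. Compactness of the set of tuples $(P_j)$ gives (1).

By shadowing, choose $O_m\to\Gamma$ so that one segment of $O_m$ follows $q$ within distance $1/m$ for $N_m$ turns and fills a proportion of the period tending to 1. Along this segment, replace the derivative by that along $q$. The return map becomes $P_m=T_mQ^{N_m}$, where $Q$ is the return map of $q$ and $\log\|T_m^{\pm1}\|=o(N_m)$.

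Apply (1) with $\eta_m\to0$ so slowly that $\log a(\eta_m)=o(N_m)$. For every $j$, the spectral radius of $\Lambda^j(R_mP_m)$ is then $e^{o(N_m)}\|\Lambda^jQ^{N_m}\|$. So the exponents converge to those of $q$. By (F3), these cocycles are realised by maps $g_m\to f$. ∎

For large $m$, $O_m$ lies in the continuation of Γ. It is therefore related to the continuation of $q$, and its stable spaces approach those of Γ. Its period tends to infinity. Moreover, any finite set of orbits related to $q$ lies in such a basic set. So for $q\subset H$ we can take Γ arbitrarily dense in $H$.

### 5.3 Averaging exponents

Let $q\subset H$ be periodic, and let $I\subset\{1,\dots,d\}$ be an interval on which its exponents have one sign. Let $\chi^I(q)$ be the vector obtained by replacing those exponents by their mean. We show that
$$\chi^I(q)\in\Sigma.\tag{2}$$
The argument combines (BB) with Gourmelon's lemma, as is done in [BB].

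Lemma 11 and a diagonal argument give $g_m\to f$ and $O_m\to H$, with $O_m$ related to the continuation of $q$ and $\chi(O_m,g_m)\to\chi(q)$. For each ℓ and all large $m$, the tangent cocycle over $O_m$ has no ℓ-dominated splitting of index less than $d$. Otherwise $H$ would have one.

So (BB) averages the exponents in $I$ along paths whose size tends to $0$. These paths consist of hyperbolic cocycles, by the sign assumption. Now (F3) and (F4) give (2).

### 5.4 Conclusion

Fix ε, let $L$ bound $\|Df^{\pm1}\|$, and take ℓ from Theorem 3(i).

Apply (2) to $p$ with $I=\{1,\dots,d\}$. By (F1), some orbit $p'$ related to $p$ has $\chi_d-\chi_1<(\log2)/\ell$. Its stable cocycle has no ℓ-dominated splitting.

Let $q'$ be any periodic orbit related to $p$. Choose a basic set Γ that contains $p'$ and $q'$ and is $\varepsilon/2$-dense in $H$. Apply Lemma 11 at $q'$. For large $m$, the stable cocycle of $(O_m,g_m)$ has no ℓ-dominated splitting, since otherwise that of $p'$ would have one.

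By (F4), $f$ itself has an orbit $O$ related to $p$ such that:

- $O$ is ε-dense in $H$ and has period at least ℓ;
- its stable cocycle $A$ has no ℓ-dominated splitting;
- $\chi(O)$ is as close as we wish to $\chi(q')$.

By Theorem 3(i), $A$ is ε-pliable. This proves 2.

Finally, let $q\subset H$ have stable index $k<d$. By (2) and (F2), Σ contains the segment from $\chi^{\{1,\dots,d\}}(p)$ to $\chi^{\{k+1,\dots,d\}}(q)$. Along this segment:

- the first $k$ coordinates stay below a negative constant;
- the coordinates after the $d$-th are positive;
- coordinates $k+1,\dots,d$ are equal, and they pass from negative to positive.

For small $\nu>0$, approximate the point of the segment where this common value is $-\nu$. This gives an orbit $q'\subset H$ of stable index $d$, related to $p$ by (F1). Using this $q'$ above, we obtain $O$ with
$$\chi_k<-2\nu<\chi_{k+1}\le\dots\le\chi_d<0.$$

Consider the flag formed by the bundles $E^j(A)$, for gaps $j\ge k$, together with $X$. Each successive quotient has a single exponent $\chi\in(-2\nu,0)$. Let $S_t$ be the identity on $E^k(A)$, and multiplication by $e^{-t(\nu+\chi)}$ on the orthogonal complement representing each quotient.

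The cocycles $A_t=S_tA$ preserve the flag and are contracting. The endpoint $B=A_1$ has the same first $k$ exponents as $A$, and its other exponents equal $-\nu$. With $c=e^\nu$, the cocycle $cB$ has $k$ negative exponents and $d-k$ zero exponents. Both $\|A_t-A\|$ and $\|cB-A\|$ are at most $(e^{2\nu}-1)L$, which is less than ε for small ν. ∎
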